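\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{main}{Theorem}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\End}{End}
\newcommand{\M}{\mathbb{M}}

\begin{document}

\title{Short Proofs of the Structure Theorems for Rings with No Middle Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ring has no right middle class if each of its right modules is injective or
poor. Aydo\u{g}du and Sara\c{c} determined the structure of such a ring when it
is right Artinian and right nonsingular, and when it is not right $SI$. We give
short proofs of both theorems that assume no earlier result on rings with no
middle class. The Artinian case comes from one Peirce decomposition, and the
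chain condition in the non-$SI$ case from a splitting of the injective hull of
the ring. The same splitting gives the classification for arbitrary rings.
\end{abstract}

\section{Introduction}

All rings considered here are associative and have an identity, which their
subrings share. Modules are unital right modules and ideals are two-sided.

A module $M$ is \emph{$N$-injective} if every homomorphism from a submodule of
$N$ into $M$ extends to $N$. The modules $N$ with this property form the
\emph{injectivity domain} of $M$, which always includes the semisimple modules.
Following Alahmadi, Alkan and L\'opez-Permouth \cite{AAL}, $M$ is called
\emph{poor} if its injectivity domain includes nothing else, and a ring has
\emph{no right middle class} if every module over it is injective or poor. For
later work on related conditions see \cite{ADTT} and \cite{Sarac}.

Er, L\'opez-Permouth and S\"okmez \cite{Er} divided these rings into three
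types. Aydo\u{g}du and Sara\c{c} then found their precise structure in two
cases \cite[Theorems 2.5 and 2.16]{AS}. For a division ring $D$ and a division
subring $D'$ of $\M_n(D)$, we use their notation
\[
(D,D^n,D')=\begin{pmatrix} D&0\\ \M_{n\times1}(D)&D'\end{pmatrix}.
\]
We say that $D'$ satisfies the \emph{row condition} if, for every unit $u$ of
$\M_n(D)$ and every $i\in\{1,\dots,n\}$, the $i$-th rows of the matrices in
$uD'u^{-1}$ span the left $D$-space of all rows of length $n$.

\begin{main}\label{A}
A right Artinian right nonsingular ring $R$ has no right middle class if and
only if $R\cong S\oplus T$, with $S$ semisimple Artinian and $T$ either zero or
Morita equivalent to a ring $(D,D^n,D')$ in which $D'$ satisfies the row
condition.
\end{main}

\begin{main}\label{B}
A ring $R$ that is not right $SI$ has no right middle class if and only if
$R\cong S\oplus\M_n(A)$, with $S$ semisimple Artinian, $n\ge1$, and $A$ a local
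right Artinian ring whose Jacobson radical is zero or a minimal ideal.
\end{main}

These two theorems are our main concern. The same paper records the following
classification, assembled from \cite{Er} and \cite{LS}. It is
\cite[Theorem 3]{AS}, with the condition on $Q$ taken in the form given in
\cite[Theorem 1 and Corollary 2.18]{AS}.

\begin{main}\label{C}
A ring $R$ has no right middle class if and only if $R\cong S\oplus T$, with
$S$ semisimple Artinian and $T$ of one of the following kinds:
\begin{enumerate}
\item[(i)] a ring Morita equivalent to a right $PCI$-domain;
\item[(ii)] a right $SI$ right $V$-ring with homogeneous essential right socle,
whose maximal right quotient ring $Q$ satisfies $QW=Q$ for every submodule $W$
of $Q_T$ properly containing $\Soc(T_T)$;
\item[(iii)] a right Artinian ring (possibly zero) whose Jacobson radical is
zero or a minimal ideal.
\end{enumerate}
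\end{main}

In \cite{AS}, Theorems \ref{A} and \ref{B} are both deduced from the structure
theorem of \cite{Er}. The proof of Theorem \ref{A} also uses the maximal
quotient ring and computations with explicit modules over $(D,D^n,D')$. The
shortest route previously available, as far as we know, starts from the
criterion of L\'opez-Permouth and Simental \cite[Corollary 2.14]{LS}, which is
Lemma \ref{criterion} below. They obtain it by identifying the lattice of
injectivity domains with a lattice of hereditary pretorsion classes, and then
with a lattice of linear filters. The criterion assumes that the ring is right
Artinian, so for Theorem \ref{B} that route still needs \cite{Er}.

Section 2 proves Theorems \ref{A} and \ref{B} without any of this machinery. We
prove the criterion directly, in two paragraphs. One Peirce decomposition then
produces both the triangular and the local rings, and the row condition turns
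out to say that the radical is a minimal ideal. For Theorem \ref{B}, the
structure theorem of \cite{Er} is replaced by Lemma \ref{split} and Proposition
\ref{dichotomy}. Section 3, on which nothing else depends, derives Theorem
\ref{C} from the same lemma.

What we offer is the shorter proofs, and several ingredients have earlier
sources. The use of a trace in an injective hull in Lemma \ref{split} comes
from the proof of \cite[Theorem 2.8]{LS}, and the lemma is in substance a
special case of that theorem. The statement of Proposition \ref{dichotomy} is
part of the results of \cite{Er}. Triangular forms first appear in
\cite[Corollaries 5 and 6]{Er}, and their reduction to division rings in
\cite[Theorem 2.1]{AS}. Results of \cite{AS} and \cite{LS} are numbered as in
the arXiv versions, and those of \cite{Er} as they are quoted in \cite{AS}.

A ring is \emph{right $SI$} if its singular modules are injective, and a
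\emph{right $V$-ring} if its simple modules are injective. A \emph{right
$PCI$-domain} is a domain over which every cyclic module not isomorphic to the
ring is injective. We write $E(M)$, $Z(M)$ and $\Soc(M)$ for the injective
hull, singular submodule and socle of $M$, and $r(x)$ for the right annihilator
of an element $x$. The Jacobson radical of $R$ is $J=J(R)$. Minimal ideals are
nonzero. We use the following textbook facts freely (see \cite{AF} and
\cite{Lam}).
\begin{itemize}
\item Injectivity domains are closed under submodules, factor modules and
direct sums \cite[16.13]{AF}. An $R_R$-injective module is injective (Baer's
criterion).
\item Morita equivalences preserve relative injectivity, semisimple modules,
singular modules and ring direct sum decompositions. Having no right middle
class is therefore Morita invariant, as is being right Artinian, right
nonsingular or right $SI$.
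\item A right Artinian ring is Morita equivalent to a \emph{basic} one, that
is, one for which $R/J$ is a finite product of division rings
\cite[\S27]{AF}.
\end{itemize}

\section{Artinian Rings with No Middle Class}

We begin with the direct proof of the criterion of \cite{LS}.

\begin{lemma}\label{criterion}
A right Artinian ring $R$ has no right middle class if and only if $J$ is zero
or a minimal ideal.
\end{lemma}

\begin{proof}
Suppose that $I$ is an ideal with $0\ne I\subsetneq J$. Put $E=E(R_R)$ and
$M=\{x\in E: xI=0\}$. A homomorphism from a submodule of $R/I$ into $M$ extends
to a homomorphism $R/I\to E$, whose image lies in $M$. Since $R/I$ is not
semisimple, $M$ is not poor. Also $M$ contains the essential submodule
$\Soc(E)$ of $E$, while $1\notin M$. So $M$ is not injective.

Conversely, suppose that there is no such ideal, and let $M$ be $N$-injective
with $N$ nonsemisimple. Then $NJ\ne0$, so the ideal
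$J\cap\bigcap_{x\in N}r(x)$ is properly contained in $J$ and hence is zero. By
the descending chain condition, $J\cap r(x_1)\cap\dots\cap r(x_k)=0$ for some
$x_1,\dots,x_k\in N$. Thus $R_R$ embeds in $R/J\oplus N^k$, which belongs to
the injectivity domain of $M$. Therefore $M$ is injective.
\end{proof}

Note that $(D,D^n,D')$ is right Artinian and that its radical is its lower left
corner. The next result is the common core of Theorems \ref{A} and \ref{B}.

\begin{proposition}\label{form}
A nonsemisimple right Artinian ring $R$ has no right middle class if and only
if $R\cong S\oplus T$, with $S$ semisimple Artinian and $T$ Morita equivalent
to one of the following:
\begin{enumerate}
\item[(a)] a local right Artinian ring whose radical is a minimal ideal;
\item[(b)] a ring $(D,D^n,D')$ whose radical is a minimal ideal.
\end{enumerate}
\end{proposition}

\begin{proof}
Sufficiency follows from Lemma \ref{criterion} and Morita invariance. For
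necessity we may assume that $R$ is basic. By Lemma \ref{criterion}, $J$ is a
minimal ideal; being nilpotent, it satisfies $J^2=0$. Lift the identities of
the division ring factors of $R/J$ to orthogonal idempotents $e_1,\dots,e_m$
with sum $1$. They are central modulo $J$ and $J^2=0$, so each summand in
\[
J=\bigoplus_{i,j}e_iJe_j
\]
is an ideal of $R$. Hence exactly one summand is nonzero, say $J=e_pJe_q$.

Now $e_iRe_j=e_iJe_j$ for $i\ne j$, and $e_iRe_i$ is local with radical
$e_iJe_i$. So for $i\notin\{p,q\}$ the idempotent $e_i$ is central and $e_iR$
is a division ring. Let $S$ be the sum of these division rings and $T$ the
complementary ring summand. Its radical is the minimal ideal $J$. If $p=q$,
then $T=e_pRe_p$ is local. If $p\ne q$, then
\[
T\cong\begin{pmatrix}D&0\\ J&D'\end{pmatrix},\qquad
D=e_qRe_q,\quad D'=e_pRe_p,
\]
and $D$ and $D'$ are division rings. As $R$ is right Artinian, $J_D$ has finite
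dimension $n\geq1$. A choice of basis identifies $J$ with $\M_{n\times1}(D)$,
and left multiplication embeds $D'$ in $\End(J_D)=\M_n(D)$.
\end{proof}

\begin{lemma}\label{rows}
The radical of $(D,D^n,D')$ is a minimal ideal if and only if $D'$ satisfies
the row condition.
\end{lemma}

\begin{proof}
We show that each condition is equivalent to
\begin{equation}\label{vw}
vD'w\ne\{0\}\quad\text{for every nonzero row $v$ and nonzero column $w$ over
$D$.}
\end{equation}
The ideal generated by a column $w$ of the radical is the right $D$-span of
$D'w$. This is the whole radical exactly when no nonzero row annihilates $D'w$,
which gives the first equivalence.

If $v$ is the $i$-th row of a unit $u$, then the $i$-th rows of the matrices in
$uD'u^{-1}$ form the set $vD'u^{-1}$. This set spans the space of rows exactly
when no nonzero column annihilates it, that is, when $vD'w\ne\{0\}$ for all
$w\ne0$. Every nonzero row is the $i$-th row of some unit, so the row condition
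is also equivalent to \eqref{vw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The semisimple case is trivial. In view of Proposition \ref{form} and Lemma
\ref{rows}, we need only check that a ring $A$ of type (a) is not right
nonsingular. Its radical is nonzero and contains every proper right ideal, so
it is essential. Since $J(A)^2=0$, we get $0\ne J(A)\subseteq Z(A_A)$.
\end{proof}

The conjugates in the row condition are needed even when $n=2$.

\begin{example}
Let $D=\mathbb{C}$, and let $D'$ consist of the matrices
$\left(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\right)$ with
$a,b\in\mathbb{R}$. The first rows of these matrices span $\mathbb{C}^2$, and
so do the second rows. But the complex line through the column
$(1,\sqrt{-1})^{t}$ is stable under $D'$, so it is a nonzero ideal properly
contained in the radical. By Lemma \ref{criterion}, $(D,D^2,D')$ has a right
middle class. Thus Corollary 2.6(ii) and Example 2.13 in the arXiv version of
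\cite{AS} need correction.
\end{example}

Theorem \ref{B} assumes no chain condition. The following lemma will supply
one.

\begin{lemma}\label{split}
Let $R$ have no right middle class, let $N$ be a nonsemisimple module, and let
$L$ be the sum of the images of all homomorphisms from $N$ to $E=E(R_R)$. Then
$E=L\oplus Y$ with $Y$ semisimple. Moreover:
\begin{enumerate}
\item[(i)] if $N$ has finite length, then $R$ is right Artinian;
\item[(ii)] $N$ is not singular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\le K\le E$. A homomorphism from a submodule of $N$ into $K$ extends to a
homomorphism $N\to E$, whose image lies in $L$. So $K$ is $N$-injective, and
therefore injective. Taking $K=L$ gives $E=L\oplus Y$ for some $Y$. Taking
$K=L\oplus Y'$ with $Y'\le Y$ shows that every submodule of $Y$ is injective,
so $Y$ is semisimple. Write $1=x+y$ with $x\in L$ and $y\in Y$.

(i) The element $x$ lies in a finite sum of images of $N$, and $yR$ is cyclic
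and semisimple. So $xR+yR$ has finite length, and it contains $R$.

(ii) If $N$ is singular, so is $L$, and $r(x)$ is an essential right ideal.
Each $a\in r(x)$ satisfies $a=ya\in Y$. Hence $Y$ is essential in $E$, and
$L=0$. Then $R\subseteq Y$ is semisimple, and so is $N$, a contradiction.
\end{proof}

\begin{proposition}\label{dichotomy}
A ring $R$ with no right middle class is right Artinian or is a right $SI$
right $V$-ring.
\end{proposition}

\begin{proof}
Suppose that $R$ is not right Artinian. By Lemma \ref{split}, all modules of
finite length and all singular modules are semisimple.

Let $X$ be simple. If the singular module $E(X)/X$ were nonzero, it would have
a simple submodule $N/X$, and $N$ would be a nonsemisimple module of length
two. So $R$ is a right $V$-ring. Every simple right ideal is thus generated by
an idempotent and is not singular. As $Z(R_R)$ is semisimple, it is zero.

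Finally, let $M$ be singular and $x\in E(M)$. A nonzero right ideal $B$ with
$B\cap r(x)=0$ would be isomorphic to $xB$, which has the nonzero singular
submodule $xB\cap M$. This is impossible, so $r(x)$ is essential. Hence $E(M)$
is singular, and therefore semisimple. It follows that $M=E(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Sufficiency follows from Lemma \ref{criterion}, since the ideals of $\M_n(A)$
contained in its radical are the $\M_n(I)$ with $I$ an ideal contained in
$J(A)$. Conversely, let $R$ have no right middle class and not be right $SI$.
Then $R$ is not semisimple, and it is right Artinian by Proposition
\ref{dichotomy}. Write $R\cong S\oplus T$ as in Proposition \ref{form}.

To exclude type (b), we check that $\Lambda=(D,D^n,D')$ is right $SI$. Let
$e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. The first column
$\Lambda e$ is a semisimple right ideal, so $e$ lies in every essential right
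ideal and annihilates every singular module $M$. As $J(\Lambda)=J(\Lambda)e$,
a homomorphism from a right ideal $B$ into $M$ vanishes on $B\cap J(\Lambda)$.
It therefore factors through $(B+J(\Lambda))/J(\Lambda)$, a direct summand of
$\Lambda/J(\Lambda)$, and so extends to $\Lambda$. Thus $M$ is injective.

Hence $T$ is Morita equivalent to a ring $A$ of type (a). Finitely generated
projective modules over a local ring are free, so $T\cong\M_n(A)$ for some $n$.
\end{proof}

\section{Non-Artinian Rings with No Middle Class}

We now obtain Theorem \ref{C} from Lemma \ref{split}. The splitting of the
socle and the condition on $Q$ go back to \cite[Lemma 8 and Proposition 8]{Er},
and the case of zero socle follows the lines of Goodearl's theory of $SI$-rings
\cite{Goodearl}. We need three more known facts.
\begin{itemize}
\item A right $SI$-ring is right nonsingular and right hereditary
\cite[Chapter III]{Goodearl}.
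\item If $T$ is right nonsingular, its maximal right quotient ring $Q$ is
$E(T_T)$, and the endomorphisms of $Q_T$ are the left multiplications
\cite[\S13]{Lam}. So for $W\le Q_T$, the sum of the images of all homomorphisms
$W\to Q$ is $QW$.
\item A right $PCI$-domain is right Noetherian \cite{Damiano}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{C}]
Relative injectivity over $S\oplus T$ is tested on each summand separately. So,
for semisimple $S$, the ring $S\oplus T$ has no right middle class exactly when
$T$ has none.

\emph{Necessity.} By Lemma \ref{criterion} and Proposition \ref{dichotomy}, we
may assume that $R$ is a right $SI$ right $V$-ring that is not right Artinian.
Observe first that
\begin{equation}\label{finite}
\text{an ideal $I$ annihilating a nonsemisimple module has finite right length.}
\end{equation}
Indeed, in the notation of Lemma \ref{split} we have $xI=0$, so
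$I=yI\subseteq yR$.

Suppose that $\Soc(R_R)=I\oplus I'$, where $I$ and $I'$ are sums of homogeneous
components. If $I'$ has infinite length, then the cyclic module $R/I$ is not
semisimple, so $I$ has finite length by \eqref{finite}. Consequently there are
only finitely many homogeneous components, and at most one has infinite length.
The sum $S$ of those of finite length is injective, so $S=eR$ with $e^2=e$.
Since $S$ is an ideal, $(1-e)Re=0$. Then $eR(1-e)R$ has square zero, and it
vanishes because a right $V$-ring has zero radical. So $e$ is central and
$R=S\oplus T$. Here $T$ is a nonzero right $SI$ right $V$-ring with no right
middle class, and $H=\Soc(T_T)$ is zero or homogeneous of infinite length. Put
$Q=E(T_T)$, so that $\Soc(Q_T)=H$.

Suppose that $H\ne0$. A right ideal $B$ with $B\cap H=0$ satisfies $BH=0$, so
it is semisimple by \eqref{finite}, and hence zero. Thus $H$ is essential. If
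$H\subsetneq W\le Q_T$, then $W$ is not semisimple, and $QW$ is a direct
summand of $Q_T$ by Lemma \ref{split}. Being essential, it equals $Q$. This is
case (ii).

Suppose that $H=0$. If $T$ contained an infinite direct sum of nonzero right
ideals $B_i$, we could enlarge the family to make the sum essential, and choose
a proper essential submodule $C_i$ of each $B_i$. The cyclic singular module
$T/\bigoplus C_i$ would be semisimple of finite length and would contain
$\bigoplus B_i/C_i$, which is absurd. So $T$ has a cyclic uniform right ideal
$P$, and $P$ is projective since $T$ is right hereditary. As $Q_T$ has zero
socle, Lemma \ref{split} shows that it is a sum of images of $P$. Every simple
module is injective, hence an image of $Q_T$, and hence an image of $P$. So $P$
is a generator \cite[17.9]{AF}, and $T$ is Morita equivalent to the right
uniform right $SI$-ring $\Delta=\End(P)$. Being right uniform and right
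nonsingular, $\Delta$ is a domain. For each nonzero right ideal $K$, the module
$\Delta/K$ is singular and so injective. This is case (i).

\emph{Sufficiency.} Lemma \ref{criterion} settles case (iii). In the other
cases, let $M$ be a $T$-module that is not poor. Then $M$ is $N$-injective for
some nonsemisimple cyclic module $N=T/K$, and we must show that $M$ is
$T_T$-injective.

In case (i) we may assume that $T$ is a right $PCI$-domain. It is right
Noetherian, hence right uniform. If $K\ne0$, then $N$ is Noetherian and
singular, and its cyclic submodules are injective. Splitting these off one at a
time shows that every submodule of $N$ is injective, so $N$ is semisimple, a
contradiction. Hence $N=T_T$.

In case (ii), $Z(N)$ is a semisimple direct summand of $N$, because all its
submodules are injective. So we may assume that $N$ is nonsingular. Let $Q_0$
be an injective hull of $K$ in $Q_T$. The submodule $(Q_0\cap T)/K$ of $N$ is
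singular, hence zero. Thus $N$ embeds in $Q/Q_0$, and so in $Q_T$. Regarding
$N$ as a submodule of $Q_T$, put $W=N+\Soc(T_T)$. Then $W$ properly contains
$\Soc(T_T)$ and belongs to the injectivity domain of $M$. That domain therefore
contains $QW=Q$, and with it $T_T$.
\end{proof}

\end{document}
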